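\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NS}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{{\bf Canonical Measure for Nonsingular Cosmologies with Anisotropy and General Scalar Potentials}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

Nonsingular closed universes, either isotropic or of Bianchi type IX, with any number of minimally coupled scalar fields and a potential $V\geq\lambda>0$, have finite canonical measure whenever $V^{-d}$ is integrable over field space. Here $d$ counts the scalar fields and the anisotropy variables. For potentials that vary slowly at large field values the condition is also necessary. Whenever it holds, the universes that contract from infinite size and re-expand to infinite size have exactly the same measure as those that run from a big bang to a big crunch.

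For an isotropic universe with one massive field and a small rescaled cosmological constant $\lambda$, this common measure is $2\pi/\sqrt{27\lambda}+(8+o(1))/\sqrt{3\ln(1/\lambda)}$, in units of the prefactor of the action. The first term corrects the value reported by Page. The second is the measure of the solutions that inflate, for which the limiting distribution of the number of e-folds is also derived.

\end{abstract}

\section{Introduction}

The solutions of a minisuperspace model carry the canonical measure of Henneaux \cite{Hen} and of Gibbons, Hawking, and Stewart \cite{GHS}. Hawking and Page \cite{HP} found that for a Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) universe with a massive scalar field this measure is infinite on both the inflationary and the noninflationary solutions. It can be made finite by a cutoff \cite{GT}, but the resulting probabilities depend on the cutoff chosen \cite{SW,Kaya}.

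Page \cite{Page} observed that no cutoff is needed if one keeps only nonsingular universes. For the closed FLRW model with one free massive field and a positive cosmological constant, he showed that the extrema of the scale factor have finite total measure. From this he concluded that the nonsingular solutions have finite measure, as do the solutions with both a big bang and a big crunch. He also gave an approximate calculation of the first of these measures and an order-of-magnitude estimate of its inflationary part. To my knowledge these remain the strongest results of their kind.

Here I allow the anisotropy of Bianchi type IX, the only Bianchi type that admits positive scalar curvature. I also allow $n$ scalar fields with any complete field space $\F$ and any smooth potential $V\geq\lambda>0$, in which the cosmological constant is included. Let $d=n$ for FLRW and $d=n+2$ for Bianchi IX. This paper shows that the nonsingular solutions have finite measure if
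\begin{equation}
\int_\F V^{-d}\,d\vp<\infty ,
\label{crit}
\end{equation}
and gives explicit upper and lower bounds. Under the same condition, the solutions that bounce from infinite size to infinite size and those that go from a big bang to a big crunch have exactly equal measure. For potentials that vary slowly at large field values, condition (\ref{crit}) is necessary as well as sufficient.

For free massive fields in an FLRW universe I then determine the behavior of the measure as $\lambda\to0$. In the notation of \cite{Page}, the leading coefficient for one field is $\gamma=2\pi/\sqrt{27}\approx1.2092$, rather than the reported $0.86334$. The inflationary fraction is asymptotic to $(12/\pi)\sqrt{\lambda/\ln(1/\lambda)}$, which proves Page's estimate of its order and supplies its coefficient.

Counting solutions at extrema of the scale factor is the method of \cite{HP,Page}. The main additional step is to count minima and maxima with opposite signs. This adapts the flux balance and variational bound of transition state theory \cite{Wigner,MS}, with the Einstein static universe as the transition state. The saddle-center character of that universe has been used before in studies of cosmological chaos \cite{MOS}.

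\section{Closed FLRW and Bianchi IX models with scalar fields and cosmological constant}

I use the dimensionless variables of \cite{Page}. With a reference mass $m$ and lapse $\nu$, the metric is
\begin{equation}
ds^2=\frac1{m^2}\Big(-\nu^2dt^2+a^2\sum_{i=1}^3e^{2\beta_i}\sigma_i^2\Big),
\end{equation}
where the $\sigma_i$ are left-invariant 1-forms, orthonormal on the unit 3-sphere, and $\beta_{1,2}=\beta_+\pm\sqrt3\beta_-$, $\beta_3=-2\beta_+$ \cite{Misner}. Homogeneous scalar fields carry no momentum density, so the diagonal form loses no generality \cite{EM}. I regard the three axes as labeled.

The fields $\vp=\sqrt{4\pi G/3}\,\phi$ take values in a complete connected Riemannian manifold $\F$ of dimension $n$. The physical potential energy density, including that of the cosmological constant $\Lambda=3m^2\lambda$, is $3m^2V/(8\pi G)$. For Bianchi IX put $q=(\beta_+,\beta_-,\vp)\in\R^2\times\F$, with $n\geq0$. For FLRW put $\beta_\pm=0$ and $q=\vp$, with $n\geq1$. In either case $q$ has $d$ components, and the action is
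\begin{equation}
S=\frac{S_0}2\int dt\left[\frac{-a\dot a^2+a^3|\dot q|^2}{\nu}+\nu\,(ak-a^3V)\right],
\qquad S_0=\frac{3\pi}{2Gm^2},
\end{equation}
where the spatial scalar curvature is $6m^2k/a^2$, with
\begin{equation}
3k=2\sum_ie^{-2\beta_i}-\sum_ie^{4\beta_i}.
\end{equation}
Page's model has $k=1$, $n=1$, and $V=\lambda+\vp^2$. All measures will be quoted in units of $S_0^d$, so that with $\nu=1$ the momenta are $p_a=-a\dot a$ and $p=a^3\dot q$.

Three properties of $k$ will be needed: an upper bound, its moments, and the finite area of the region $k>-1$. By Heron's formula, $k>0$ exactly when the $e^{\beta_i}$ are the sides of a triangle, and $3k$ is then 16 times its squared area. The product of the sides is 1, so in terms of the angles $A_i$,
\begin{equation}
(3k)^{3/2}=8\sin A_1\sin A_2\sin A_3 .
\end{equation}
In particular $k\leq1$. The law of sines gives $\beta_i-\beta_3=\ln(\sin A_i/\sin A_3)$. The Jacobian of the map $(A_1,A_2)\mapsto(\beta_1-\beta_3,\beta_2-\beta_3)$ is $\sum_{i<j}\cot A_i\cot A_j=1$, an observation of Passare \cite{Passare}. Hence $d\beta_+d\beta_-=dA_1dA_2/(6\sqrt3)$, on a simplex of area $\pi^2/2$.

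Three independent uniform points on the unit circle form a triangle with sides $2\sin A_i$, whose angles are uniform on this simplex. By Dyson's integral \cite{Dyson}, the $d$th power of the product of these sides has mean $\Gamma(1+3d/2)/\Gamma(1+d/2)^3$. Therefore
\begin{equation}
I_d\equiv\int k_+^{3d/2}\,d\beta_+d\beta_-
=\frac{\pi^2}{12\sqrt3}\,\frac{\Gamma(1+3d/2)}{27^{d/2}\,\Gamma(1+d/2)^3}.
\label{Id}
\end{equation}
Here and below, any power of $x_+$ means that power of $x$ if $x>0$ and zero otherwise. For FLRW I set $I_d=1$.

For the last property put $x_i=e^{2\beta_i}$ and take the sector $x_1\geq x_2\geq x_3$, in which $x_1\geq1\geq x_3$. Since $3k=4/x_1-(x_1-x_2-x_3)^2$, the condition $k>-1$ forces $x_1-x_2<4$. Outside a bounded set this gives $0\leq\beta_1-\beta_2\leq4e^{-2\beta_1}$, so the region $k>-1$ has finite area.

With $H=\dot a/a$, the constraint and the equation of motion for $a$ give
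\begin{gather}
H^2=|\dot q|^2+V-\frac k{a^2},\qquad \dot H=\frac k{a^2}-3|\dot q|^2,
\label{constraint}\\
\frac{d^2a^3}{dt^2}=3a^3\Big(3V-\frac{2k}{a^2}\Big).
\label{volume}
\end{gather}
The nonnegative quantities $\rho_\vp=|\dot\vp|^2+V$ and $\rho_\beta=|\dot\beta|^2+(1-k)/a^2$, where $|\dot\beta|^2=\dot\beta_+^2+\dot\beta_-^2$, obey
\begin{equation}
\dot\rho_\vp=-6H|\dot\vp|^2,\qquad
\dot\rho_\beta=-H\Big(6|\dot\beta|^2+\frac{2(1-k)}{a^2}\Big).
\label{energy}
\end{equation}
These equations have three consequences that will be used repeatedly, along with their time reverses. Solutions are always taken on their maximal interval of existence.

\medskip
(P1) {\it A solution that is eventually expanding exists for all future time. A solution that is eventually contracting either exists for all future time or reaches $a=0$.}

Indeed, $\rho=\rho_\vp+\rho_\beta=H^2+a^{-2}$ does not increase during expansion, and $a^6\rho$ does not increase during contraction. On a finite time interval where $a$ is monotonic and bounded away from zero, $H$ and $|\dot q|$ are therefore bounded. Since $\F$ is complete, the solution extends.

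\medskip
(P2) {\it If $H\geq0$ and $a^2>2/(3\lambda)$ at some time, then $H>0$ at all later times, $a\to\infty$, and the spacetime is future causally geodesically complete.}

This is a version of Wald's argument \cite{Wald}. The first two claims follow from Eq.~(\ref{volume}), whose right side remains above a positive constant. Also $a^2\rho_\beta$ does not increase, so $\dot\beta\to0$, while $H^2\geq\lambda-a^{-2}$. Thus all three scale factors $ae^{\beta_i}$ eventually increase. The geodesic equation then makes $t$ a concave function of the affine parameter on any future-directed causal geodesic. Because the slices are compact, $t\to\infty$ on an inextendible one, so its affine length is infinite.

\medskip
(P3) {\it Let $0<\delta\leq1/4$. Suppose that at $t=0$ one has $H=0$ and $a_0^2V_0\geq2/3+\delta$, where $V_0=V(\vp_0)$, and that $V\geq(1-\delta/2)V_0$ within distance $\ell$ of $\vp_0$. Then for $0<t\leq\ell/\sqrt{V_0}$ the field stays within that distance, $H>0$, and}
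\begin{equation}
a^3\geq a_0^3\cosh\big(2\sqrt{\delta V_0}\,t\big).
\label{launch}
\end{equation}

To see this, note that while the field is in the ball and $a\geq a_0$,
\[
3V-\frac{2k}{a^2}\geq V_0\Big(3-\frac{3\delta}2-\frac3{1+3\delta/2}\Big)\geq\frac32\delta V_0 .
\]
Equation (\ref{volume}) then gives $H>0$ and Eq.~(\ref{launch}) for as long as the field is in the ball. During this time $\rho_\vp\leq a_0^{-2}<\frac32V_0$ and $V\geq\frac12V_0$, so $|\dot\vp|<\sqrt{V_0}$. The field therefore cannot leave the ball by the time $\ell/\sqrt{V_0}$.

\section{The canonical measure for general potentials}

The constraint hypersurface has dimension $2d+1$. The flow on it has no fixed points, since $H=\dot q=0$ implies $\dot H=V>0$. By a cross-section I mean a Borel subset $\Sigma$ of a countable union of hypersurfaces transverse to the flow. Its flux $|\Sigma|$ is the integral of $|\omega^d|/d!$, where $\omega=dp_a\wedge da+dp_i\wedge dq^i$. A one-to-one Borel map between cross-sections that moves each point along its own solution preserves flux \cite{GHS}, because it is a countable union of pieces of Poincar\'e maps.

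The canonical measure $\mu(\mathcal A)$ of a Borel set $\mathcal A$ of solutions is the infimum of the fluxes of the cross-sections that meet every solution in $\mathcal A$. If one point can be marked on each solution so that the marked points form a cross-section, then $\mu(\mathcal A)$ is its flux, as in the usual definition. In that case any other cross-section $\Sigma$ satisfies
\begin{equation}
|\Sigma\cap\mathcal A|=\int_{\mathcal A}(\text{number of points of $\Sigma$ on the solution})\,d\mu .
\label{count}
\end{equation}

Let $\NS$ be the set of nonsingular solutions, meaning those that exist for all $t\in\R$. It contains every timelike geodesically complete solution. Let $\B$ be the set of bouncing solutions, with $a\to\infty$ in both directions of time, and let $\C$ be the set with $a\to0$ in both directions. By (P2), the solutions in $\B$ belong to $\NS$ and are causally geodesically complete.

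At a turning point, where $H=0$, one has $\omega=dp_i\wedge dq^i$, and the constraint reads
\begin{equation}
|p|^2=f(a,q)\equiv ka^4-Va^6 .
\label{turn}
\end{equation}
This requires $k>0$. As a function of $a$, $f$ rises from zero to $4k^3/(27V^2)$ at $a^2=2k/(3V)$ and then falls. By Eq.~(\ref{volume}), the rising branch consists of maxima of $a(t)$ and the falling branch of minima. The degenerate turning points between them form a manifold of dimension $2d-1$. The solutions through this manifold meet every cross-section in a set of zero flux, and I discard them. On the remaining solutions, minima and maxima alternate and are finite in number on compact time intervals.

Apart from $p=0$, each branch covers the ball $|p|^2<4k^3/(27V^2)$ exactly once. If $\Omega_d$ is the volume of the unit $d$-ball, the minima and the maxima therefore each have flux
\begin{equation}
\mu_*=\Omega_d\Big(\frac2{\sqrt{27}}\Big)^dI_d\int_\F V^{-d}\,d\vp .
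\label{mustar}
\end{equation}
For Page's model this is his value $4\pi/\sqrt{27\lambda}$.

More generally, let $\Sigma_r^+$ and $\Sigma_r^-$ be the sets of minima and of maxima with $a>r$, where $r\geq0$. At each $q$ the minima cover the same momenta as the maxima, together with the ball $|p|^2<f(r,q)$. Hence
\begin{equation}
|\Sigma_r^+|=|\Sigma_r^-|+W(r),\qquad
W(r)\equiv\Omega_d\int(kr^4-Vr^6)_+^{d/2}\,dq .
\label{W}
\end{equation}

The same difference of fluxes can be computed along the solutions. Suppose that $|\Sigma_r^-|<\infty$, and call a maximal time interval with $a>r$ an arc. On arcs with turning points but no last one, passing to the next turning point maps minima one-to-one into maxima, and maxima one-to-one into minima. These arcs contribute equally to $|\Sigma_r^+|$ and $|\Sigma_r^-|$. The same is true of arcs with no first turning point.

On every other arc, pair off consecutive turning points, leaving the first one unpaired if their number is odd. The pairs again contribute equally. If the unpaired point is a minimum, the arc begins by contracting and ends by expanding, so it is a whole solution. Let $\B_r$ be the set of these solutions, and let $R(r)\geq0$ be the flux of the unpaired maxima. Comparison with Eq.~(\ref{W}) gives the exact relation
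\begin{equation}
\mu(\B_r)=W(r)+R(r).
\label{balance}
\end{equation}

For the rest of this section assume condition (\ref{crit}), so that $\mu_*<\infty$. To use Eq.~(\ref{balance}), and to bound $\mu(\NS)$, one must exclude solutions in which $a$ creeps monotonically toward a finite limit, possibly zero, for an infinite time. Such a solution could be nonsingular without ever having a minimum.

Consider the solutions that are eventually monotonic toward the future. Mark each at its last turning point. If it has none, mark it where $a$ equals the first number it attains from a fixed list of the positive rationals. Equation (\ref{count}) then applies. The total time that a solution spends with $v\equiv|\dot a|<1$ is
\[
\tau=\int_0^\infty dr\sum_{a(t)=r,\ 0<v<1}\frac1v .
\]
On the cross-section $a=r$ the flux element is $dq\,dp$, and $|p|^2=r^4(k+v^2-r^2V)$. The radial part of $dp$ is thus proportional to $|p|^{d-2}r^4v\,dv$. With constants $C$ and $C'$ depending only on $d$, it follows that
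\begin{align}
\int\tau\,d\mu&\leq C\int dq\int_0^1dv\int_0^\infty dr\,r^{2d}(k+v^2-r^2V)_+^{d/2-1}\nonumber\\
&=C'\int dq\int_0^1dv\,(k+v^2)_+^{(3d-1)/2}\,V^{-d-1/2}.
\label{time}
\end{align}
This is finite, because $k\leq1$, the region $k>-1$ has finite area in the Bianchi IX case, and $V^{-d-1/2}\leq\lambda^{-1/2}V^{-d}$. So $\tau$ is finite for almost every such solution.

If $a$ is monotonic and bounded for an infinite time, then $\int|\dot a|\,dt<\infty$ over that time, and hence $\tau=\infty$. Combining this with (P1) gives the following property and its time reverse.

\medskip
(P4) {\it Almost every solution that is eventually expanding has $a\to\infty$. Almost every solution that is eventually contracting reaches $a=0$ in finite time.}
\medskip

A solution with no minimum is eventually contracting in at least one direction of time, so by (P4) almost every such solution is singular. Hence $\mu(\NS)\leq\mu_*$. Also by (P4), $\B_r$ agrees up to a null set with the set of bouncing solutions that have $a>r$ throughout. In particular $\mu(\B_0)=\mu(\B)$.

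Now mark each solution in $\C$ at the first time $a$ attains its global maximum. Since the turning points have finite flux, Eq.~(\ref{count}) shows that almost every solution in $\C$ has finitely many of them, and the first and last must be maxima. Conversely, (P4) shows that almost every solution with this pattern of turning points has both a big bang and a big crunch at finite times. Thus $R(0)=\mu(\C)$, while $W(0)=0$.

Therefore, for every potential obeying condition (\ref{crit}),
\begin{equation}
\boxed{\ 0<\sup_rW(r)\ \leq\ \mu(\C)=\mu(\B)\ \leq\ \mu(\NS)\ \leq\ \mu_*<\infty .\ }
\label{main}
\end{equation}
The bound on $\mu(\NS)$ includes any perpetually oscillating solutions \cite{fractal}, and requires no assumption that they have measure zero.

For Bianchi IX in vacuum, where $V=\lambda$, and with one massive field, where $V=\lambda+\vp^2$, Eqs.~(\ref{Id}) and (\ref{mustar}) give respectively
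\begin{equation}
\mu_*=\frac{2\pi^3}{3^{13/2}\,\lambda^2},\qquad
\mu_*=\frac{70\pi^3}{3^{21/2}\,\lambda^{5/2}} .
\end{equation}
For Bianchi IX with $n$ free massive fields, rescaling $\vp$ shows that both $\mu_*$ and $W(1/\sqrt{3\lambda})$ are positive multiples of $\lambda^{-2-n/2}$. This is therefore the exact order of the nonsingular measure.

\section{Canonical measure for slowly varying potentials}

A divergence of $\mu_*$ does not by itself make $\mu(\NS)$ infinite, since a minimum may lie on a singular solution and one solution may have many minima. Here I show that it does so when the potential varies slowly at large field values. The precise assumption is that there is a closed set $Z\subset\F$ with compact boundary such that
\begin{equation}
\int_ZV^{-d}\,d\vp<\infty,\qquad |\nabla\ln V|\leq\frac18\ \text{ outside }Z .
\label{slow}
\end{equation}
This holds with a compact $Z$ whenever $|\nabla\ln V|\to0$ at infinity. A noncompact $Z$ allows for steep walls as well.

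Take a turning point with $a_0^2V_0\geq11/12$, necessarily a minimum, for which $\vp_0$ is at distance at least $\ell_0>1$ from $Z$. Within unit distance of $\vp_0$ one has $V\geq\frac78V_0$, so (P3) applies with $\delta=1/4$ and $\ell=1$. Since $(\cosh1)^{2/3}>4/3$, at the time $t=1/\sqrt{V_0}$ one has $H>0$ and
\[
a^2V\geq\frac43\cdot\frac78\cdot\frac{11}{12}=\frac{77}{72}.
\]

While $a^2V>1$, the constraint gives $H^2-|\dot\vp|^2\geq V-a^{-2}>0$. So $H$ stays positive, and the distance traveled by the field is at most the increase in $\ln a$. Outside $Z$ it follows that $d\ln(a^2V)/d\ln a\geq2-\frac18>1$, so the condition $a^2V\geq77/72$ persists.

If the field never reaches $Z$, then $H^2\geq5\lambda/77$ forever, and $a\to\infty$. If it does reach $Z$, then at that moment $a^2\geq e^{\ell_0-1}/\max_{\partial Z}V$. Fix $\ell_0$ so large that this exceeds $1/\lambda$. Then (P2) again gives monotonic expansion to infinity. The same argument applies toward the past, so the solution belongs to $\B$ and has no other turning point.

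By Eq.~(\ref{turn}), where $k>11/12$ these minima fill the ball $|p|^2\leq(11/12)^2(k-11/12)/V^2$. Hence, with a constant $c>0$,
\begin{equation}
\mu(\B)\geq c\int_{{\rm dist}(\vp,Z)\geq\ell_0}V^{-d}\,d\vp .
\end{equation}
The rest of $\F$ lies in the union of $Z$ and a compact neighborhood of $\partial Z$, over which $V^{-d}$ is integrable. Therefore, for potentials obeying Eq.~(\ref{slow}),
\begin{equation}
\boxed{\ \mu(\NS)<\infty\iff\mu(\B)<\infty\iff\int_\F V^{-d}\,d\vp<\infty .\ }
\label{iff}
\end{equation}

For example, let $\F=\R^n$ and let $V=\lambda+|\vp|^\kappa$ at large $|\vp|$, with $\kappa>0$. The nonsingular measure is finite exactly when $\kappa>1$ for FLRW, and exactly when $\kappa>n/(n+2)$ for Bianchi IX. A single field with $\kappa=2/3$ or $\kappa=1$ thus gives an infinite measure in the isotropic model and a finite one in the anisotropic model. The plateau potential $V=\lambda+(1-e^{-2\vp})^2$ satisfies Eq.~(\ref{slow}) with $Z$ a half-line, and gives an infinite measure in both. A divergence of the canonical measure from plateaus was noted by Coule \cite{Coule}. Equation (\ref{iff}) shows that it survives the restriction to nonsingular solutions.

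\section{Canonical measure for nonsingular cosmologies with massive fields}

Now take the FLRW model with $\F=\R^n$ and
\begin{equation}
V=\lambda+U,\qquad U=\sum_im_i^2\vp_i^2,\qquad E\equiv|\dot\vp|^2+U=H^2+a^{-2}-\lambda .
\end{equation}
The masses are in units of the smallest, so $m_i\geq1$ and $|\vp|^2\leq E$. Positive constants $c$ and $C$, and those implied by the symbol $O$, depend only on $n$ and the $m_i$.

The energy density obeys $\dot E=-6H|\dot\vp|^2$. It therefore cannot decrease when a solution is followed, in either direction of time, toward smaller $a$. On a bouncing solution this leads from any point to a minimum, so
\begin{equation}
\max E=(\min a)^{-2}-\lambda .
\label{maxE}
\end{equation}

The quantity $W(r)$ is now the volume of the ellipsoid $|p|^2+r^6U<r^4(1-\lambda r^2)$, namely $[\pi r(1-\lambda r^2)]^n/(n!\prod m_i)$. It is greatest at the Einstein static radius $a_E=1/\sqrt{3\lambda}$. By Eq.~(\ref{main}), for every $\lambda>0$,
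\begin{equation}
\mu(\B)\geq W_E\equiv W(a_E)=\frac1{n!\prod_im_i}\Big(\frac{2\pi}{\sqrt{27\lambda}}\Big)^n .
\label{WE}
\end{equation}

For $n=1$ this exceeds the value $0.86334/\sqrt\lambda$ reported in \cite{Page}. Section 4 of that paper excludes global minima whose phase $\theta$, defined by $\tan\theta=\dot\vp/\vp$, has $\cos2\theta<0$. That exclusion omits a set of positive measure: by (P2), every turning point with $a^2>2/(3\lambda)$ is the global minimum of a bouncing solution, whatever its phase.

I next show that $W_E$ accounts for nearly all the bouncing solutions of low energy density. Fix $\eps=10^{-2}$, and from now on let $\lambda<\eps$ be sufficiently small. Let $\I$ be the set of bouncing solutions with $\max E>\eps$. It is useful to remove the small oscillations of $a$ by defining
\begin{equation}
b=a\,e^{3|\vp|^2/4},\qquad s=\tfrac32\,\vp\cdot\dot\vp,\qquad h=\dot b/b=H+s .
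\end{equation}
Then $|s|\leq\frac34E$. The field equations give $\dot s=\frac32(|\dot\vp|^2-U)-3Hs$, so $\dot h=a^{-2}-\frac32E-3Hs$. Using the constraint, this becomes the exact equation
\begin{equation}
2\dot h=3\lambda-a^{-2}-3h^2+3s^2 .
\label{hdot}
\end{equation}

At a local minimum of $b$, Eq.~(\ref{hdot}) gives $a^{-2}\leq3\lambda+3s^2$. Since $H=-s$ there, $E\leq2\lambda+4s^2\leq2\lambda+\frac94E^2$. If $E\leq\eps$, it follows that $E\leq8\lambda/3$ and $s^2\leq4\lambda^2$. Thus
\begin{equation}
b\geq a\geq a_Ee^{-2\lambda}\quad\text{at any local minimum of $b$ where $E\leq\eps$.}
\label{bmin}
\end{equation}

On a bouncing solution outside $\I$, this bounds $b$ from below at all times, so $a\geq a_Ee^{-2\lambda-3\eps/4}$. Equation (\ref{maxE}) then gives $E\leq4\lambda$. Repeating the argument with $|\vp|^2\leq4\lambda$ gives
\begin{equation}
a\geq a_Ee^{-5\lambda},\qquad E\leq2\lambda+C\lambda^2\qquad\text{on }\B\setminus\I .
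\label{quiet}
\end{equation}
Conversely, a bouncing solution with $a>a_E$ throughout has $E<2\lambda$ and lies outside $\I$. So $\mu(\B\setminus\I)$ exceeds $\mu(\B_{a_E})$ by at most the flux of the minima with $a_Ee^{-5\lambda}\leq a\leq a_E$.

Next consider an arc that contributes to $R(a_E)$. By (P4), apart from a set of zero flux it begins and ends at $a=a_E$ at finite times. At its turning points $E\leq2\lambda$, and its maxima have $a^2\leq2a_E^2$ by (P2). Since $|\dot E|\leq6|H|E$, one has $E\leq16\lambda$ on the whole arc. Inside the arc, $h=0$ implies $\dot h>0$ by Eq.~(\ref{hdot}), so $b$ is greatest at an endpoint. Hence $a\leq b\leq a_Ee^{12\lambda}$ on the arc, and $R(a_E)$ is at most the flux of the maxima with $a_E\leq a\leq a_Ee^{12\lambda}$.

By Eq.~(\ref{turn}), the flux of all the turning points with $a_1\leq a\leq a_2$ is
\begin{align}
\Omega_n\int d\vp\int_{a_1}^{a_2}da\,\big|\partial_af_+^{n/2}\big|
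&\leq C\int_{a_1}^{a_2}da\,a^{2n-1}\int d\vp\,(1-a^2V)_+^{n/2-1}\nonumber\\
&\leq C\,(a_2^n-a_1^n),
\end{align}
because the last integral over $\vp$ is a constant times $a^{-n}(1-\lambda a^2)_+^{n-1}$. Both corrections above are therefore $O(\lambda a_E^n)$, and Eq.~(\ref{balance}) gives
\begin{equation}
\boxed{\ \mu(\B\setminus\I)=W_E\,[1+O(\lambda)] .\ }
\label{lead}
\end{equation}

For one field, the corresponding number of quantum states is $S_0W_E/(2\pi)=S_0/\sqrt{27\lambda}$. This is precisely the maximum number of quanta of mass $m$ in a nonsingular dust universe. The ratio of these two numbers, given as about $0.714$ in \cite{Page}, in fact tends to 1.

\section{Canonical measure for inflationary cosmologies}

It remains to find $\mu(\I)$. Put $L=\ln(1/\lambda)$. The calculation has three parts: how large the universe must be when $E$ falls to $\eps$ if it is to expand forever, how much it grows before that time, and the flux of the minima that provide this growth.

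For the first part, define $y=h^2+b^{-2}-\lambda$. Equation (\ref{hdot}) gives
\begin{equation}
\dot y=h\,(-3y+e),\qquad e\equiv3s^2-(a^{-2}-b^{-2}).
\label{ydot}
\end{equation}
The constraint implies that $H^2$ and $a^{-2}$ are each at most $E+\lambda$. Hence $0\leq a^{-2}-b^{-2}\leq\frac32E(E+\lambda)$. When $E\leq\eps$, it follows that
\begin{equation}
\begin{split}
|y-E|&\leq2|Hs|+s^2+a^{-2}-b^{-2}\leq\tfrac14E,\\
|e|&\leq2E(E+\lambda)\leq3(E+\lambda)\,y .
\end{split}
\end{equation}

Let $E=\eps$ at a time $t_*$, and denote values at that time by an asterisk. Note that $b_*\geq1$. Consider an interval starting at $t_*$ on which $E\leq\eps$, $h\geq0$, and $b\leq2/\sqrt\lambda$. On it $|e|\leq y$, so $b^2y$ does not increase, and $E\leq\frac53\eps(b_*/b)^2$. Integrating Eq.~(\ref{ydot}) then gives
\begin{equation}
\Big|\ln\frac{b^3y}{b_*^3y_*}\Big|\leq3\int(E+\lambda)\,d\ln b
\leq\frac52\eps+3\lambda\ln\frac2{\sqrt\lambda}\leq\ln2 .
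\label{adiabatic}
\end{equation}
So on such an interval both $b^3y$ and $a^3E$ lie between constant multiples of $a_*^3$. This is a controlled form of the approximate conservation of $a^3E$ used in \cite{Page}. It determines the critical size up to a constant factor.

\medskip
(P5) {\it If $E\leq\eps$ after $t_*$ and $a\to\infty$, then $a_*^3\geq c/\sqrt\lambda$. Conversely, if $H_*>0$ and $a_*^3\geq C/\sqrt\lambda$ for a suitable $C$, then $H>0$ after $t_*$ and $a\to\infty$.}

For the first claim one may assume $b_*<a_E/2$. Let $t'$ be the first later time with $b=a_E/2$. If $h$ were negative anywhere in $[t_*,t']$, then $b$ would have a local minimum below $a_E/2$, contrary to Eq.~(\ref{bmin}). So Eq.~(\ref{adiabatic}) applies up to $t'$. At that time $b^3y\geq b-\lambda b^3=11a_E/24$, which proves the claim.

For the second claim, by (P2) one may assume $a_*<1/\sqrt\lambda$. Take the maximal interval after $t_*$ on which $H>0$, $a^2E>2$, and $a<1/\sqrt\lambda$. On it $E\leq\eps$ and $H^2\geq\lambda+E/2>s^2$, so $h>0$ and Eq.~(\ref{adiabatic}) applies. For large enough $C$ it gives $a^3E\geq3/\sqrt\lambda$, and hence $a^2E\geq3$. Since also $H\geq\sqrt\lambda$, the interval must end with $a=1/\sqrt\lambda$ and $H>0$, and (P2) completes the proof.
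\medskip

For the second part, suppose that at a time $t_1$ one has $a^2=2/\eps$, $H>0$, and $\eps<E\leq E_0$. As long as $E\geq\eps$, the constraint gives $H^2\geq E/2$, so the expansion continues. Define
\[
\Psi=\ln a+\frac32|\vp|^2+\frac{\vp\cdot\dot\vp}H ,
\]
whose last term is at most $\sqrt{E_0}$ in magnitude. The equations of motion give
\begin{equation}
\frac{d\Psi}{d\ln a}=\frac{2|\dot\vp|^2+\lambda-a^{-2}}{H^2}
+\frac{\vp\cdot\dot\vp\,(3|\dot\vp|^2-a^{-2})}{H^3}
=O\Big(\frac{|\dot\vp|^2}{\sqrt E}+\frac1{a^2}+\lambda\Big).
\end{equation}
Since $dE/d\ln a=-6|\dot\vp|^2$, the total change in $\Psi$ is $O(\sqrt{E_0}+\lambda\ln a)$. For small $\lambda$ this bounds $\ln a$ by $CE_0$. As $H\geq\sqrt{\eps/2}$, the density must reach $\eps$ at a finite time $t_*$, and then
\begin{equation}
\ln a_*=\tfrac32|\vp(t_1)|^2+O\big(\sqrt{E_0}+\lambda E_0\big).
\label{efolds}
\end{equation}
The leading term is the familiar slow-roll result \cite{PS,Sym}, and the error is uniform in the initial data.

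For the third part, mark each solution in $\I$ at its last minimum with $E>\eps$, and denote values there by a subscript 0. Note that $a_0^2<1/\eps$. After this minimum the solution expands for as long as $E>\eps$, since a maximum with $E>\eps$ would be followed by another minimum with $E>\eps$. By the preceding paragraph, $E$ reaches $\eps$ at a first time $t_*$. It never exceeds $\eps$ again, since otherwise following the solution toward smaller $a$ would lead to a later minimum with $E>\eps$. Define the number of e-folds to be $N=\ln(a_*/a_0)$.

By (P5), $\ln a_*\geq L/6-C$. So the solution passes $a^2=2/\eps$ before $t_*$, and Eq.~(\ref{efolds}) gives $E_0\geq cL$. At a minimum $2|\dot\vp|^2<V$, so $E_0\leq C|\vp_0|^2+\lambda$. Consequently
\begin{equation}
E_0\geq cL,\qquad|\vp_0|\geq c_0\Phi,\qquad\Phi\equiv\tfrac13\sqrt L,
\label{crude}
\end{equation}
for a constant $0<c_0<1$.

Fix a small $\delta>0$, and call a minimum strong if $a^2V\geq2/3+\delta$. Equation (\ref{turn}) can be written $V^2|p|^2=(a^2V)^2(1-a^2V)$. At each $\vp$, the minima that are not strong thus make up a fraction $\eta(\delta)$ of the flux. This fraction is independent of $\vp$ and $\lambda$, and tends to zero with $\delta$.

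Take any strong minimum with $|\vp_0|\geq c_0\Phi$, whether or not it lies on a bouncing solution. For small $\lambda$, (P3) applies with $\ell=2\delta^{-1/2}\ln|\vp_0|$, because $\ell/|\vp_0|$ is then uniformly small. Since $a_0\geq c/|\vp_0|$, Eq.~(\ref{launch}) shows that $a^3$ grows to at least $c|\vp_0|$ while the field stays within distance $\ell$ of $\vp_0$, where $E>\eps$. The solution therefore passes $a^2=2/\eps$ at a time $t_1$ with $|\vp(t_1)-\vp_0|\leq\ell$. Since $|\ln a_0|=O(\ln|\vp_0|)$, Eq.~(\ref{efolds}) gives
\begin{equation}
\ln a_*=\tfrac32|\vp_0|^2[1+o(1)],\qquad N=\tfrac32|\vp_0|^2[1+o(1)].
\label{strong}
\end{equation}
The errors tend to zero uniformly as $\lambda\to0$ at fixed $\delta$, and the same estimates hold toward the past.

Now $\frac32\Phi^2=L/6$, which up to an additive constant is the threshold for $\ln a_*$ in (P5). So for small $\lambda$, every strong minimum with $|\vp_0|\geq(1+\delta)\Phi$ is the only turning point of a solution in $\I$. Conversely, every marked minimum that is strong has $|\vp_0|\geq(1-\delta)\Phi$. The marked minima that are not strong still obey Eq.~(\ref{crude}). If $T(u)$ denotes the flux of all minima with $|\vp|\geq u$, then
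\begin{equation}
(1-\eta)\,T\big((1+\delta)\Phi\big)\leq\mu(\I)\leq T\big((1-\delta)\Phi\big)+\eta\,T(c_0\Phi).
\label{squeeze}
\end{equation}
The calculation that led to Eq.~(\ref{mustar}) gives
\begin{equation}
T(u)=Ku^{-n}\big[1+O(\lambda/u^2)\big],\qquad
K=\Omega_n\Big(\frac2{\sqrt{27}}\Big)^n\int_{|\vp|\geq1}U^{-n}\,d\vp .
\end{equation}
Multiplying Eq.~(\ref{squeeze}) by $\Phi^n$, and letting first $\lambda\to0$ and then $\delta\to0$, yields
\begin{equation}
\boxed{\ \mu(\I)=K\Big(\frac9{\ln(1/\lambda)}\Big)^{n/2}[1+o(1)] .\ }
\label{infl}
\end{equation}

For fixed $x\geq1$, Eq.~(\ref{strong}) shows that the bounds (\ref{squeeze}) also hold for the solutions in $\I$ with $N\geq xL/6$, once $(1\pm\delta)\Phi$ is replaced by $(1\pm\delta)\sqrt x\,\Phi$. Hence
\begin{equation}
\lim_{\lambda\to0}\frac{\mu\big(\I\cap\{N\geq xL/6\}\big)}{\mu(\I)}=x^{-n/2},
\label{pareto}
\end{equation}
independently of the masses. For $n=1$ this is the inverse square root law estimated in \cite{Page}.

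For one field $K=8/\sqrt{27}$, and the error in Eq.~(\ref{lead}) is $O(\sqrt\lambda)$. Restoring the factor $S_0$, Eqs.~(\ref{main}), (\ref{lead}), and (\ref{infl}) give for Page's model
\begin{equation}
\boxed{\ \mu(\B)=\mu(\C)=S_0\left[\frac{2\pi}{\sqrt{27\lambda}}+\frac{8+o(1)}{\sqrt{3\ln(1/\lambda)}}\right],\ }
\end{equation}
and
\begin{equation}
\frac{\mu(\I)}{\mu(\B)}=\frac{12}\pi\sqrt{\frac\lambda{\ln(1/\lambda)}}\;[1+o(1)] .
\end{equation}
At the value $\lambda\approx5\times10^{-111}$ used in \cite{Page}, the leading term of this fraction is about $1.7\times10^{-56}$.

\section{Conclusions}

The finiteness of the canonical measure for nonsingular universes does not depend on isotropy, on having a single scalar field, or on the potential being quadratic. For closed FLRW and Bianchi IX models with $V\geq\lambda>0$, it follows from the integrability of $V^{-d}$, and for slowly varying potentials it is equivalent to it. Whenever $V^{-d}$ is integrable, bouncing universes and universes with both a big bang and a big crunch have exactly the same measure.

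For isotropic universes with free massive fields and small $\lambda$, that measure is asymptotically the phase space volume available to the fields at the Einstein static radius. Apart from a null set, a bouncing solution either keeps its scalar field energy density below $2\lambda+O(\lambda^2)$ or expands by at least $\frac16\ln(1/\lambda)-O(1)$ e-folds at high density. The measure of the second class and its distribution of e-folds are given by Eqs.~(\ref{infl}) and (\ref{pareto}). For Bianchi IX with massive fields the bounds fix the power of $\lambda$ but not its coefficient, and inhomogeneous degrees of freedom \cite{SW} have not been considered.

\end{document}
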